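# The Hierarchical Reference Theory for simple fluids without the decoupling assumption

Claude

*Autonomous unpublished manuscript*

## Abstract

In Reiner and Kahl's implementation of the Hierarchical Reference Theory, the core condition is kept only by means of a decoupling assumption that contradicts the compressibility sum rule. We show that without this assumption their equation is backward parabolic in part of its domain. We then give a smooth cut-off formulation in which both conditions hold exactly. For hard spheres with any attractive superposition of Yukawa tails, inverse powers included, we prove that it has a unique solution with a convex free energy at every temperature. An implicit discretization converges with no restriction linking the step sizes, and the error of an approximate solution is bounded by its residuals, even at infinite compressibility. The main tool is a comparison theorem for the core condition.

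## I. Introduction

The Hierarchical Reference Theory (HRT) of Parola and Reatto [1] joins liquid state theory to the renormalization group, and it remains usable at and below the critical temperature. Its closure ought to respect two exact relations: the core condition and the compressibility sum rule. Reiner and Kahl [2] found that their sharp cut-off implementation could not be integrated, except at very high temperature, when both were imposed. They had to adopt the decoupling assumption of [3], which they showed to be incompatible with the sum rule. Below the critical temperature they also had to give up control of the numerical error, a problem pursued in [4].

The closest later work is that of Parola, Pini and Reatto [5], reviewed in [6]. With a smooth cut-off and the analytic solution of the mean spherical approximation, they imposed both conditions for a Yukawa tail and solved the equation numerically. They also noted that the self-consistent Ornstein–Zernike approximation (SCOZA) [7] results from a particular way of switching on the potential. SCOZA has been solved numerically for other tails [8], and is usually given an extra boundary condition at the spinodal. For neither theory do we know of a published proof that the equation with the core condition is forward parabolic at all densities, has a solution at all temperatures, or is the limit of its discretizations.

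We supply these proofs for a class of tails in which an analytic solution is not generally available. Section II identifies the obstruction in the sharp cut-off equation, sets up our formulation, and states the results. Section III goes through the ingredients of the method and proves the theorems. Section IV discusses their scope. Two appendices treat the core condition at a single state point.

## II. The theory

The hard sphere diameter is the unit of length. Densities lie in $[0,\rho_{\max}]$, where the packing fraction $\eta=\pi\rho/6$ is below 1. All functions of $\mathbf r$ are real and spherically symmetric. A tilde denotes the Fourier transform, and $\int_k=\int d^3k/(2\pi)^3$. We write $X=L^1\cap L^2$, with norm $\|v\|=\|v\|_1+\|v\|_2$. A *core function* is an $L^2$ function that vanishes for $r>1$.

**The sharp cut-off.** In [2], the Fourier components of $\phi=-\beta w$ are switched on for $k>Q$, where $w$ is the attractive tail. The modified free energy density $\mathcal A$ and direct correlation function $\mathcal C$ obey

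$$\partial_Q\mathcal A=\frac{Q^2}{4\pi^2}\ln\Big(1-\frac{\tilde\phi(Q)}{\tilde{\mathcal C}(Q)}\Big),\qquad \tilde{\mathcal C}(0)=-\partial_\rho^2\mathcal A .$$

Here $\mathcal A$ is in units of $k_BT$, and $\tilde{\mathcal C}$ includes the ideal term $-1/\rho$. The closure adds to the reference value of $\mathcal C$ a multiple of $\phi$ and a core function.

Suppose the core condition is solved exactly. Varying the multiple then changes $\mathcal C$ in a direction $\psi=\phi+(\text{core function})$ that is orthogonal to all core functions, the weight being the squared structure factor. The linearized equation is $-\partial_Q\,\delta\mathcal A=\mathcal D\,\partial_\rho^2\delta\mathcal A$, with

$$\mathcal D=\frac{Q^2}{4\pi^2}\,\frac{\tilde\phi(Q)\,\tilde\psi(Q)}{\tilde\psi(0)\,\tilde{\mathcal C}(Q)\,[\tilde{\mathcal C}(Q)-\tilde\phi(Q)]}.$$

Let $\rho\to0$ with $\tilde{\mathcal C}+1/\rho$ bounded. The weight tends uniformly to 1, so $\psi\to\phi\,1_{r>1}$ in $X$. The Yukawa potential of [2] has $\phi=\phi_1e^{-z(r-1)}/r$ outside the core and $\phi=\phi_1>0$ inside. At $Q=j\pi$, $j=1,2,\dots$, we find

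$$\tilde\psi(Q)\to\frac{4\pi\phi_1(-1)^j}{Q^2+z^2},\qquad \tilde\phi(Q)=-\frac{4\pi\phi_1(-1)^jz^2}{Q^2(Q^2+z^2)},\qquad \tilde\psi(0)\to\frac{4\pi\phi_1(1+z)}{z^2}.$$

Therefore

$$\frac{\mathcal D}{\rho^2}\to-\frac{\phi_1z^4}{\pi(1+z)(Q^2+z^2)^2}<0. \tag{1}$$

At low density the equation is thus backward parabolic near each of these cut-offs, at any temperature.

**The smooth cut-off.** If the interaction is switched on along a smooth path $\phi_t$, $0\le t\le1$, the free energy density $a=\beta A/V$ satisfies the exact relations [5]

$$\partial_ta=-\tfrac12\rho^2\!\int\dot\phi_t\,g_t\,d^3r,\qquad \rho\,\partial_\rho^2a=1/S_t(0),\qquad g_t(r)=0\quad(r<1). \tag{2}$$

We now specify the tails, the pair structure, and the path.

Let $P_s$ be the heat kernel $(4\pi s)^{-3/2}e^{-r^2/4s}$ minus the Dirichlet heat kernel of the unit ball, both with source at the origin. Its Laplace transform $Y_b=\int_0^\infty e^{-bs}P_s\,ds$, with $b=\kappa^2$, equals $e^{-\kappa r}/4\pi r$ outside the core. Inside, it is the multiple of $\sinh(\kappa r)/r$ that makes it continuous. Define the cone of Gaussian mixtures

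$$\mathcal K=\Big\{v=\int P_s\,d\mu(s)\ :\ \mu\ge0,\ v\in X\Big\}.$$

We assume that the attraction $u=-w$ is a nonzero, bounded, integrable Yukawa mixture,

$$u=\int_{(0,\infty)} Y_b\,d\varpi(b),\qquad \varpi\ge0. \tag{3}$$

This covers every finite sum of attractive Yukawa tails and every tail $r^{-p}$ with $p>3$. Such a $u$ lies in $\mathcal K$, and its measure $\mu$ has a positive density on $(0,\infty)$.

Let $V_N$ be spanned by the core functions $\sin(j\pi r)/r$, $1\le j\le N$. Let $\Pi_N$ be the orthogonal projection onto $V_N$, and let $V_\infty$ consist of all core functions.

For a density $\rho$ and a function $T\in\mathcal K-\mathcal K$, an **$N$-state** is a pair $G\in V_N$, $n\ge0$ with the following properties. The function $f=1-\tilde T-\tilde G$ is positive for $k>0$, its reciprocal is locally integrable, $nf(0)=0$, and the functional

$$E[v]=(\rho+n)\tilde v(0)+\int_k\tilde v\,(1/f-1),\qquad v\in X, \tag{4}$$

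vanishes on $V_N$.

Physically, $T+G=\rho c$, the structure factor is $1/f$, and $E[v]=\rho\int vg$. For $N=\infty$ the last requirement is the exact core condition. The number $n$ is the weight of a peak at $k=0$. As in the spherical model [9], it can be nonzero only when the compressibility is infinite.

**Theorem 1.** *Let $1\le N\le\infty$, and let two $N$-states at the same density have $T_2-T_1\in\mathcal K$. Then*

$$f_2(0)\le f_1(0),\qquad E_2[v]\ge E_1[v]\quad\text{for all }v\in\mathcal K .$$

Thus, if the closure adjusts a tail in $\mathcal K$ and $\dot\phi_t\in\mathcal K$, then $\partial_ta$ increases with $\partial_\rho^2a$. The equation is forward parabolic, possibly degenerate, at all densities and coupling strengths.

We take the path

$$\phi_t=\theta(t)\,u-R_t ,$$

where $\theta$ is $C^1$ and increases strictly from 0 to $\beta$. The regulator $R_t\in\mathcal K$ is $C^1$ with values in $X$, and $R_0=R_1=0$. The flow therefore runs from pure hard spheres to the full fluid. For constants $\varepsilon,\theta_0>0$ to be fixed below, we require

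$$\|R_t\|\le\varepsilon,\qquad \|\dot R_t\|_2\le\varepsilon\,\dot\theta(t),\qquad R_t-R_{t'}\in\mathcal K\ \text{ for }t_0\le t\le t'. \tag{5}$$

Here $\theta(t_0)=\theta_0$, and $t_0=1$ if $\beta\le\theta_0$.

The choice $R=0$ gives SCOZA. A regulator with the scaling required in HRT is

$$\mathcal R_Q=A_0\int_0^{Q^2}b\,Y_b\,db ,$$

with any $A_0>0$. Up to a core function, its transform is $A_0[Q^2-k^2\ln(1+Q^2/k^2)]$, which is $Q^2$ times a function of $k/Q$. Put

$$Q=Q_1(1-t),\qquad \theta=\beta[1-(1-t)^{7/2}],\qquad R_t=\omega(\theta)\,\mathcal R_Q,$$

where $\omega$ rises smoothly from 0 to 1 on $[0,\theta_0]$ and then stays at 1. Since $\|Y_b\|_1\le1/b$ and $\|Y_b\|_2^2\le1/8\pi\kappa$, we have $\|\partial_Q\mathcal R_Q\|_1=O(Q)$ and $\|\partial_Q\mathcal R_Q\|_2=O(Q^{5/2})$. Hence (5) holds when the onset $Q_1$ is small enough.

The closure is

$$T=y\,u-\rho\,\zeta(y)\,R_t , \tag{6}$$

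with $y(t,\rho)$ determined by the sum rule. For $\zeta=1$ this is the form used in [5]. We take $\zeta$ continuous and nonincreasing, equal to 1 for $y\le y_1$, and equal to 0 for large $y$. The threshold $y_1$ may be arbitrarily large.

Write $M(t,\rho,y)=f(0)$ and $\mathcal E(t,\rho,y)=\frac12E[\dot\phi_t]$ for the $\infty$-state belonging to (6). Then (2) becomes

$$\partial_ta=-\rho\,\mathcal E(t,\rho,y),\qquad \rho\,\partial_\rho^2a=M(t,\rho,y). \tag{7}$$

The initial value $a^{\rm ref}$ is a hard sphere free energy. With $m_0=\partial_\rho^2a^{\rm ref}$, we assume that $m_0-1/\rho$ is smooth on $[0,\rho_{\max}]$ and that

$$0<\rho m_0\le(1+2\eta)^2/(1-\eta)^4 .$$

This holds for the Percus–Yevick (PY) compressibility equation of state. It also holds for that of Carnahan and Starling, whose numerator is smaller by $4\eta^3-\eta^4$.

Let $\lambda_0(\rho)$ be defined by $M(0,\rho,\rho\lambda_0)=\rho m_0$; it is constructed in Section III C. At $\rho=0$ we set $a=a^{\rm ref}$. At $\rho_{\max}$ we integrate the first of equations (7) with

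$$y=\rho_{\max}\,[\lambda_0(\rho_{\max})+\theta(t)]. \tag{8}$$

This is the analogue of the optimized random phase boundary condition discussed in [2].

A *solution* is a continuous function $a$ with these initial and boundary values for which (7) holds almost everywhere, the derivatives being weak derivatives. The function $y$ must be measurable and lie between the bounds $y_\pm$ given in (16).

**Theorem 2.** *There are $\theta_0,\varepsilon>0$ and a lower bound on $y_1$, depending only on $u$, $a^{\rm ref}$ and $\rho_{\max}$, such that the following hold for every $\beta>0$ and every path satisfying (5).*

1. *There is exactly one solution $a$. It is convex in $\rho$ for every $t\in[0,1]$.*
2. *For all sufficiently large $N$, the implicit scheme (18) has a solution between the bounds $y_\pm$ for all step sizes, and its free energy is unique.*
3. *This free energy converges uniformly to $a$ as $\Delta t\to0$, $\Delta\rho\to0$ and $N\to\infty$, in any manner.*
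4. *The chemical potential of an approximate solution obeys the error bound (21).*

## III. Overview of the method

### A. Main parts

We first prove Theorem 1. We then construct two barriers, one from states near the reference fluid and one from states of infinite compressibility. These confine the discrete solution, and monotonicity allows us to pass to the limit.

Two facts about single states are proved in the appendices.

**Lemma 1.** *Let $\mathcal T\subset\mathcal K-\mathcal K$ be compact in $X$. For all sufficiently large $N\le\infty$, every $\rho\in[0,\rho_{\max}]$ and $T\in\mathcal T$ have exactly one $N$-state. Moreover $|E[v]|\le C\|v\|$ uniformly, and $f(0)$ and $E[v]$ are continuous in $(\rho,T,N)$, including at $N=\infty$.*

**Lemma 2.** *There is $y_c$ with the following property. If $y\ge y_c$ and $N\le\infty$ is large enough, the $N$-state with $T=yu$ has $f(0)=0$ for all $\rho\le\rho_{\max}$, and its functional $E$ does not depend on $\rho$.*

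### B. Properties of the potential

Put $x=k^2$ and

$$W_N(x)=\prod_{j>N}\Big(1-\frac{x}{j^2\pi^2}\Big),\qquad W_0=\frac{\sin k}{k}.$$

The $j$-th basis function has transform proportional to $W_0/(x-j^2\pi^2)$. Hence the transforms of $V_N$ are exactly $W_N$ times the polynomials in $x$ of degree below $N$.

**Lemma 3.** *If $0\ne v\in\mathcal K$ and $N<\infty$, then $\tilde v/W_N$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$, and $(-1)^N\partial_x^N(\tilde v/W_N)>0$ for $x>0$.*

*Proof.* The function $Y_b$ is proportional to the average of a Yukawa potential over sources on the unit sphere. This gives

$$\tilde Y_b=\frac{W_0(x)}{W_0(-b)\,(x+b)}.$$

The function $1/W_N(-b)$ is the Laplace transform of the density $q_N$ of a convergent sum of independent exponential variables. This density has positive mass in every interval $(0,s)$. Thus

$$\tilde P_s/W_0=\int_0^se^{-(s-\tau)x}q_0(\tau)\,d\tau .$$

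It follows that $\tilde v/W_0$ is completely monotone and finite at 0. This proves the regularity and permits differentiation under the $\mu$-integral.

Since $W_0/W_N$ is a polynomial of degree $N$, the function $\tilde Y_b/W_N$ equals $1/[W_N(-b)(x+b)]$ plus a polynomial of degree below $N$. Differentiating $N$ times and inverting the Laplace transform gives

$$(-1)^N\partial_x^N(\tilde P_s/W_N)=\int_0^s(s-\tau)^Ne^{-(s-\tau)x}q_N(\tau)\,d\tau>0.\qquad\square$$

The next proof counts sign changes, as in the classical theory of Chebyshev systems [10].

*Proof of Theorem 1.* Let $N<\infty$ and $T_2\neq T_1$. Write $f_1-f_2=W_NH$. By Lemma 3, $(-1)^NH^{(N)}>0$. By Rolle's theorem, $H$ has at most $N$ distinct zeros in $[0,\infty)$.

Consider the signed measure

$$d\nu=W_N\Big(\frac1{f_2}-\frac1{f_1}\Big)\frac{d^3k}{(2\pi)^3}+(n_2-n_1)\,\delta_0,$$

for which $E_2[v]-E_1[v]=\int(\tilde v/W_N)\,d\nu$. By the core condition, $\nu$ annihilates all polynomials of degree below $N$. Its density is $W_N^2H/f_1f_2$, and its atom satisfies

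$$(n_2-n_1)H(0)=n_2f_1(0)+n_1f_2(0)\ge0 .$$

Hence $H\,d\nu\ge0$.

Suppose $H$ had fewer than $N$ zeros. Take a polynomial $p$ with simple zeros exactly at the sign changes of $H$ in $(0,\infty)$, and also at 0 if $H(0)=0$. Choose its sign so that $pH\ge0$. Then $\deg p<N$ and $\int p\,d\nu>0$, a contradiction. So $H$ has exactly $N$ zeros $x_1,\dots,x_N$.

Put $\Omega(x)=\prod_j(x_j-x)$. By the remainder formula for polynomial interpolation, $H/\Omega>0$ away from these zeros. In particular $H(0)\ge0$, which is the first claim. It also follows that $\Omega\,d\nu\ge0$.

For $v\in\mathcal K$, subtract from $\tilde v/W_N$ its interpolating polynomial at the $x_j$. This leaves its $\nu$-integral unchanged. By Lemma 3 and the same formula, the remainder is $\Omega$ times a nonnegative function. This proves the second claim.

The case $T_2=T_1$ is the uniqueness proved in Appendix A. The case $N=\infty$ follows from Lemma 1. $\square$

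We shall also use the long-range part of $u$. With $\mu_0=\mu([s_0,\infty))$, define

$$P=\mu_0^{-1}\int_{s\ge s_0}P_s\,d\mu(s),\qquad\text{so that}\quad u-\mu_0P\in\mathcal K. \tag{9}$$

Apart from a core function that tends to zero as $s_0\to\infty$, the transform of $P$ is a function $\Gamma$ with $\Gamma(0)=1$ and $0<\Gamma\le e^{-s_0k^2}$. Hence $\tilde P(0)\to1$ and $\|P\|_2\to0$.

### C. Hard sphere reference system

The $\infty$-state with $T=0$ is the PY solution. Its function $f_*=1-\tilde G_*$ is bounded above and away from zero, uniformly for $\rho\le\rho_{\max}$. Wertheim's formula [11] for $\hat g=\int_1^\infty rg\,e^{-\kappa r}dr$ reads

$$\hat g=\frac{\kappa L}{12\eta(L+\Sigma e^{\kappa})},\qquad L=12\eta[(1+\eta/2)\kappa+1+2\eta],$$

$$\Sigma=(1-\eta)^2\kappa^3+6\eta(1-\eta)\kappa^2+18\eta^2\kappa-12\eta(1+2\eta).$$

**Lemma 4.** *For $\kappa>0$ and $0\le\eta<1$, we have $\partial_\eta^2(\eta^2\hat g)>0$.*

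*Proof.* With $\xi=\eta/(1-\eta)$, the formula becomes

$$\eta^2\hat g=\frac{(1+\kappa)e^{-\kappa}}{\kappa^2}\,(1-\eta)\,Z(\xi),\qquad Z=\frac{\xi^2(1+\alpha\xi)}{1+d_1\xi+d_2\xi^2},$$

where

$$\alpha=\frac{3(2+\kappa)}{2(1+\kappa)}\ge\frac32,\quad d_1=6\!\int_0^1\!(1-r^2)e^{-\kappa r}dr,\quad d_2=18\!\int_0^1\! r(1-r)e^{-\kappa r}dr .$$

Differentiation gives $\partial_\eta^2[(1-\eta)Z]=Z''/(1-\eta)^3$ and

$$\tfrac12(1+d_1\xi+d_2\xi^2)^3Z''=1+3\alpha\xi+3(\alpha d_1-d_2)\xi^2+(\alpha d_1^2-\alpha d_2-d_1d_2)\xi^3. \tag{10}$$

The ratio $d_2/d_1$ is the mean of the increasing function $3r/(1+r)$ with weight $(1-r^2)e^{-\kappa r}$. It decreases with $\kappa$ from the value $3/4$, so $d_2\le\alpha d_1/2$.

On $[0,1]$, the self-convolution of $1-r^2$ is at least $r-2r^3/3\ge r(1-r)$. Hence $d_2\le d_1^2/2$. These two bounds make all coefficients in (10) nonnegative. $\square$

Next we consider states with $f(0)>0$. We use the variables $\tau=T/\rho$ and $c=\tau+\chi$, with $\chi\in V_N$. Put $\tilde h=\tilde c/(1-\rho\tilde c)$ and

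$$m=\frac{f(0)}\rho=\frac1\rho-\tilde c(0),\qquad e[v]=\frac\rho2E[v]=\frac{\rho^2}2\Big(\tilde v(0)+\int vh\Big).$$

The definitions $m=f(0)/\rho$ and $e=\rho E/2$ will be used for all states.

The core condition is $\Pi_N(1+h)=0$. It is smooth in $(\rho,\tau,\chi)$, also at $\rho=0$. Its derivative in $\chi$ is the Fourier multiplier $f^{-2}$ compressed to $V_N$, which is positive definite uniformly in $N$.

The implicit function theorem therefore applies around any compact family of $\infty$-states with $f(0)>0$, with $\Pi_N\chi$ as the approximate solution. For all large $N$ it gives solutions in a fixed neighborhood, with derivatives of each order bounded uniformly in $N$. On the family they converge as $N\to\infty$, and by these bounds their $\rho$-derivatives converge too.

A variation $v$ of $\tau$ changes $c$ by $\psi_v$, the part of $v$ orthogonal to $V_N$ with weight $f^{-2}$. The core function $\psi_v-v$ has norm $O(\|v\|_2)$. Writing $\partial_v$ for the derivative in direction $v$, we obtain

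$$\partial_vm=-\tilde v(0)+O(\|v\|_2), \tag{11}$$

$$\partial_u\,e[v]=\frac{\rho^2}2\int_k\frac{\tilde\psi_u\tilde\psi_v}{f^2},\qquad \|\psi_u\|_2\ge\|u\,1_{r>1}\|_2>0. \tag{12}$$

By Theorem 1 and (9), $\partial_um\le\mu_0\,\partial_Pm$. By (11), $\partial_Pm\le-1/2$ for large $s_0$. Hence

$$\partial_um\le-c_1<0. \tag{13}$$

We can now construct $\lambda_0$. Let $N=\infty$, $\rho>0$ and $\tau=\lambda u$. By Theorem 1 and Lemmas 1 and 2, $m$ falls continuously from its PY value to 0 as $\lambda$ increases from 0. By (13) it equals $m_0$ at exactly one $\lambda_0(\rho)\ge0$. At $\rho=0$ the corresponding equation is solvable because $-\tilde c(0)=4\pi/3-\lambda\int_{r>1}u$. The implicit function theorem shows that $\lambda_0$ is smooth on $[0,\rho_{\max}]$.

The states with $0\le\lambda\le\lambda_0(\rho)$ form a compact family with $f(0)>0$. For small $\delta,\varepsilon$ and large $N$, the estimates (11)–(13) thus hold uniformly on the set

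$$\tau=\lambda u-R,\qquad-\delta\le\lambda\le\lambda_0(\rho)+2\delta,\qquad R\in\mathcal K,\quad\|R\|\le\varepsilon .$$

For each $\rho$ this set is convex.

Along the curves $\lambda=-\delta$ and $\lambda=\lambda_0(\rho)+\text{const}$, with $R$ fixed, $\rho^2h$ has a bounded second derivative in $L^2$. Therefore

$$\partial_\rho^2e[v]=\tilde v(0)+O(\|v\|_2). \tag{14}$$

By (3) and Lemma 4, $\partial_\rho^2e[u]$ is positive on $[0,\rho_{\max}]$ for the PY solution. After decreasing $\delta$ and $\varepsilon$, and for large $N$, continuity gives

$$\partial_\rho^2e[u]\ge c_2>0\qquad\text{along }\lambda=-\delta. \tag{15}$$

None of these constants depends on $\beta$.

### D. Discretization and bounds on the solution

Fix $\delta$ as above. Let $K\ge1$ be a constant chosen below, and put $\theta_0=\delta/K$. Require $y_1\ge\rho_{\max}(\max\lambda_0+2\delta)$. Choose $\bar y\ge y_c$ larger than all values of (8) and such that $\zeta(\bar y)=0$. The bounds are

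$$y_-=-\delta\rho,\qquad y_+=\begin{cases}\rho\,[\lambda_0(\rho)+\delta+K\theta(t)],&t\le t_0,\\ \bar y,&t>t_0.\end{cases} \tag{16}$$

The boundary value (8) lies between them.

Take nodes $\rho_i=i\Delta\rho$, $0\le i\le I$, and any partition $(t^j)$ of $[0,1]$ that contains $t_0$. Let $\Delta\phi=\Delta\theta\,u-\Delta R$ be the increment of $\phi_t$ over a step. At $t=t^j$ we have

$$m\text{ is nonincreasing and }e[\Delta\phi]\text{ is nondecreasing in }y\in[y_-,y_+]. \tag{17}$$

For $t^j>t_0$ this is Theorem 1, since $\Delta\phi\in\mathcal K$ and raising $y$ adds an element of $\mathcal K$ to (6). For $t^j\le t_0$ it follows from (12) and (13) when $\varepsilon$ is small, because $\|\Delta R\|_2\le\varepsilon\Delta\theta$. In the limit of small steps, (17) holds for $M$ and $\mathcal E$ as well.

Let $B=a-a^{\rm ref}$, and let $D^2$ be the central second difference quotient in $\rho$. The scheme is

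$$B_i^j=B_i^{j-1}-e_i^j,\qquad m_0(\rho_i)+(D^2B^j)_i=m_i^j\quad(0<i<I). \tag{18}$$

Here $m_i^j$ and $e_i^j$ are the values of $m$ and $e[\Delta\phi]$ in the $N$-state at $(t^j,\rho_i,y_i^j)$. We set $B^0=0$, $m_i^0=m_0(\rho_i)$ and $e_0^j=0$, and we take $y_I^j$ from (8). One step amounts to solving

$$\Psi_i:=m_i^j-m_i^{j-1}+(D^2e^j)_i=0,\qquad 0<i<I.$$

Let $m_\pm$ and $e_\pm$ denote the values at $y_\pm$. We claim that

$$m_-^j-m_-^{j-1}+D^2e_-^j\ge0\quad\text{for all }j,\qquad m_+^j-m_+^{j-1}+D^2e_+^j\le0\quad\text{for }t^j\le t_0. \tag{19}$$

To see this, integrate (11) and (13) along the segment joining consecutive tails, and recall that $D^2$ is an average of second derivatives. The terms $\widetilde{\Delta R}(0)$ coming from (11) and (14) cancel. The first expression is then at least $(c_2-C\varepsilon)\Delta\theta$, by (15). The second is at most $(C-c_1K)\Delta\theta$. We choose $K\ge C/c_1$ and $\varepsilon\le c_2/C$.

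For $t^j>t_0$, Lemma 2 gives $m_+^j=0$ and $e_+^j\propto\rho$, so that $D^2e_+^j=0$.

We now prove by induction that the steps are solvable with $m_+^j\le m^j\le m_-^j$. For $j=0$ and $N=\infty$ these inequalities hold with margin $c_1\delta$. They therefore hold for large $N$.

For the next step, consider the box $y_-\le y_i^j\le y_+$. By (17), $\Psi_i$ is nondecreasing in the two neighboring values $y_{i\pm1}^j$. The induction hypothesis and (19) give $\Psi_i\ge0$ on the face $y_i^j=y_-$. They give $\Psi_i\le0$ on the face $y_i^j=y_+$ if $t^j\le t_0$. If $t^j>t_0$, then $\Psi_i\le-m_i^{j-1}\le0$ on that face. The Poincaré–Miranda theorem yields a solution in the box, and (17) completes the induction.

The differences between two solutions of a step satisfy $\delta m=-D^2\delta e$. Summation by parts gives

$$\sum_i\delta m_i\,\delta e_i=\sum_i(\delta e_{i+1}-\delta e_i)^2/\Delta\rho^2 .$$

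The left side is nonpositive by (17), so $\delta e=0$. This proves part 2 of Theorem 2.

### E. Error control and convergence

Let $z(t,\rho)$ vanish at $\rho_{\max}$, and let $z/\rho$, $\partial_tz/\rho$ and $\rho\,\partial_\rho^2z$ be bounded. Then

$$\Big[\frac12\int(\partial_\rho z)^2d\rho\Big]_0^t=-\int_0^t\!\!\int\partial_\rho^2z\;\partial_tz\;d\rho\,dt'. \tag{20}$$

This follows by mollifying in $t$ and integrating by parts. There is no boundary term at $\rho=0$, because $\partial_\rho z=O(1+|\ln\rho|)$.

Let $(a,y)$ be a solution. Let $(\hat a,\hat y)$ be any trial pair such that $y_-\le\hat y\le y_+$ and $z=a-\hat a$ is of the kind just described. Its residuals are

$$r_1=\partial_t\hat a/\rho+\mathcal E(\hat y),\qquad r_2=\rho\,\partial_\rho^2\hat a-M(\hat y).$$

With $\delta M=M(y)-M(\hat y)$ and $\delta\mathcal E=\mathcal E(y)-\mathcal E(\hat y)$, we have

$$-\partial_\rho^2z\,\partial_tz=(\delta M-r_2)(\delta\mathcal E+r_1).$$

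By (17), $\delta M\,\delta\mathcal E\le0$. Hence

$$\|\partial_\rho(a-\hat a)(t)\|_{L^2}^2\le\|\partial_\rho(a-\hat a)(0)\|_{L^2}^2+2\int_0^t\!\!\int\big(C_M|r_1|+C_{\mathcal E}|r_2|+|r_1r_2|\big)\,d\rho\,dt'. \tag{21}$$

The constants are $C_M=\sup[M(y_-)-M(y_+)]$ and $C_{\mathcal E}=\sup[\mathcal E(y_+)-\mathcal E(y_-)]$. They are finite by Lemma 1 and involve only the two barriers. This proves part 4, and uniqueness follows on setting the residuals to zero.

It remains to prove existence and convergence. Take any sequence of discretizations with $\Delta t,\Delta\rho\to0$ and $N\to\infty$. Define step functions on the cells $(t^{j-1},t^j]\times(\rho_{i-1},\rho_i]$ by

$$M^\Delta=\rho_im_i^j,\qquad \mathcal E^\Delta=\frac{e_i^j}{\rho_i\,(t^j-t^{j-1})}.$$

By Lemma 1 and uniform continuity, there is a measurable $y^\Delta\in[y_-,y_+]$ such that

$$M^\Delta=M(y^\Delta)+o(1),\qquad\mathcal E^\Delta=\mathcal E(y^\Delta)+o(1) \tag{22}$$

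uniformly. Along a subsequence, $M^\Delta$ and $\mathcal E^\Delta$ have weak-$*$ limits $M^\circ$ and $\mathcal E^\circ$ in $L^\infty$.

Put $z_i^j=B_i^j-(\rho_i/\rho_{\max})B_I^j$. This function and its time differences per unit time are $O(\rho)$, and $D^2z=O(1/\rho)$. Summation by parts bounds its linear interpolant in $H^1(0,\rho_{\max})$, uniformly in $t$. A further subsequence therefore converges uniformly, to a limit $z$ with

$$\partial_tz=-\rho(\mathcal E^\circ-\mathcal E_b),\qquad\rho\,\partial_\rho^2z=M^\circ-\rho m_0 .$$

Here $\mathcal E_b(t)$ is the value of $\mathcal E$ given by (8).

We identify the limits by Minty's monotonicity argument [12]. Let $D$ be the first difference quotient. Summation by parts gives

$$\iint(M^\Delta-\rho m_0)(\mathcal E^\Delta-\mathcal E_b)+o(1)=\sum_j\langle Dz^j,Dz^j-Dz^{j-1}\rangle\ge\tfrac12\|Dz|_{t=1}\|_{L^2}^2 .$$

By weak lower semicontinuity of the norm and (20), it follows that

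$$\liminf\iint M^\Delta\mathcal E^\Delta\ge\iint M^\circ\mathcal E^\circ .$$

Together with (17) and (22), this shows that

$$\iint\big(M^\circ-M(y)\big)\big(\mathcal E^\circ-\mathcal E(y)\big)\le0 \tag{23}$$

for every measurable $y\in[y_-,y_+]$.

The function $\mathcal E-M$ is continuous and nondecreasing in $y$. By (22), $\mathcal E^\circ-M^\circ$ lies between its values at $y_-$ and $y_+$. Choose the smallest $y$ at which $\mathcal E(y)-M(y)=\mathcal E^\circ-M^\circ$; this choice is measurable. The integrand of (23) is then $(M^\circ-M(y))^2$. Hence $M^\circ=M(y)$ and $\mathcal E^\circ=\mathcal E(y)$ almost everywhere.

The limit thus solves (7). It is convex for every $t$, because $M\ge0$ and $a$ is continuous. By uniqueness, the whole sequence converges. This completes the proof of Theorem 2. $\square$

## IV. Discussion and conclusion

Equation (1) shows that the undecoupled sharp cut-off equation has a defect that no refinement of the mesh can remove. This is consistent with the failure reported in [2]. The conflict between the core condition and the sum rule is not inherent in HRT, however. For the tails (3) and the paths (5), both hold exactly at every temperature, and the scheme converges up to the complete removal of the cut-off.

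Relative to [5], the formulation extends from a Yukawa tail to all attractive Yukawa superpositions, and solvability and convergence are proved. The sine basis is useful here because Theorem 1 holds for each finite $N$, so truncation cannot reverse the signs that make the equation parabolic. With $R=0$ we obtain a globally well-posed SCOZA that needs no boundary condition at the spinodal.

Uniqueness uses the bounds (16) only through monotonicity and boundedness. For $t>t_0$, and for all $t$ when $R=0$, any bounded $y$ may therefore be admitted. In particular, $a$ does not depend on $\bar y$.

The results have the following limits.

- Square wells and tails with a repulsive part are not of the form (3).
- The particular cut-off of [5] does not satisfy (5). Our regulator must set in at a small wave number, and the closure contains the factor $\zeta$, which acts only at large $y$.
- The theorems concern the closed equation, and the closure remains an approximation to the true fluid. We have not computed phase diagrams or critical exponents.

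## Appendix A: Solution of the core condition

We prove Lemma 1 using the functional of Andersen and Chandler [13]. Pastore et al. [14] showed that its stationary point is unique when it exists. We need existence as well, including the case $f(0)=0$.

*Existence.* Put $\ell(s)=s-1-\ln s$, with $\ell=+\infty$ for $s\le0$, and minimize

$$J(G)=\int_k\ell(f/f_*),\qquad G\in V_N .$$

As $k\to\infty$, $\tilde T\to0$ uniformly on $\mathcal T$. Let $G^\circ$ be a large negative multiple of the self-convolution of a narrow bump. It can be chosen so that $1-\tilde T-\tilde G^\circ\ge3/4$ for all $T\in\mathcal T$. For large $N$, $\Pi_NG^\circ$ then gives a function $f^\circ\ge1/2$, and its value of $J$ is uniformly bounded.

We have $\ell(s)\ge c\min(|s-1|,|s-1|^2)$. A bound on $J$ therefore bounds $\tilde G$ in $L^1+L^2$, and hence $G$ in $L^\infty+L^2$. Since $G$ is supported in the core, it is bounded in $L^2$. Weak convergence of core functions implies pointwise convergence of their transforms. Fatou's lemma now gives a minimizer, with $f\ge0$ and with $\|G\|$ uniformly bounded.

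Let $G'\in V_N$ give a function $f'$ with $\inf f'>0$. Differentiate $J$ toward $G'$, using convexity and monotone convergence. The result is

$$\int_k(f'-f)(1/f_*-1/f)\ge0. \tag{A1}$$

With $f'=f^\circ$, this shows that $1/f$ is locally integrable. By Lemma 3, $f$ is smooth for $k>0$, so it cannot vanish there.

Put $\mathcal L(\chi)=\int_k\tilde\chi\,(1/f-1/f_*)$ for $\chi\in V_N$. If $\tilde\chi(0)<0$, then $f'=f-s\tilde\chi$ is allowed in (A1) for small $s>0$, so $\mathcal L(\chi)\ge0$. By linearity, $\mathcal L(\chi)=-n\tilde\chi(0)$ for some $n\ge0$. If $f(0)>0$, all directions are allowed, and $n=0$. Adding the PY core condition gives $E=0$ on $V_N$.

*The bound on $E$.* Apply $E[\chi]=0$ with $\tilde\chi=f^\circ-f$. Where $f\ge1/4$, the integrand in (4) is bounded by a product of two functions that are bounded in $L^2$. Where $f<1/4$, we have $\tilde\chi\ge1/4$. Also $n\tilde\chi(0)=nf^\circ(0)\ge n/2$. It follows that

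$$n+\int_{k:\,f<1/4}(1/f-1)\le C.$$

Thus $1/f-1$ is bounded in $L^1+L^2$, and $|E[v]|\le C\|v\|$.

*Uniqueness and continuity.* For any two states put $F=T_2-T_1+G_2-G_1$, so that $\tilde F=f_1-f_2$. Then

$$E_2[F]-E_1[F]=(\rho_2-\rho_1)\tilde F(0)+n_2f_1(0)+n_1f_2(0)+\int_k\frac{\tilde F^2}{f_1f_2}. \tag{A2}$$

If the two states have the same $\rho$, $T$ and $N$, the left side vanishes. Hence $f_1=f_2$, and the core condition gives $n_1=n_2$.

In general, take $N_2\le N_1$. Then $E_1[G_2-G_1]=0$ and $E_2[G_2-G_1]=-E_2[G_1-\Pi_{N_2}G_1]$. Since the $f_i$ are bounded above, (A2) yields

$$\|F\|_2^2\le C\big(|\rho_2-\rho_1|+\|T_2-T_1\|+\|G_1-\Pi_{N_2}G_1\|\big).$$

As the data of state 2 approach those of state 1, we get $G_2\to G_1$ in $X$. Hence $f_2-f_1\to0$ uniformly and in $L^2$.

Finally, $E[v]$ is unchanged on subtracting an element of $V_1$ from $v$, so we may assume $\tilde v(0)=0$. A small neighborhood of $k=0$ then contributes uniformly little to (4). Outside it, $1/f_2-1/f_1\to0$ in $L^2$. Therefore $E_2[v]\to E_1[v]$. $\square$

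## Appendix B: States of infinite compressibility

We prove Lemma 2. Let $\rho=\rho_{\max}$ and $\Lambda=f_*(0)+1$, and take $T=\Lambda P$ with $P$ from (9). A single $G^\circ$ serves in Appendix A for all large $s_0$. The states therefore exist, with $\|G\|$ bounded, for all large $s_0$ and $N$.

We claim that $n>0$ once $s_0$ and $N$ are large enough. Suppose instead that $n=0$ along a sequence with $s_0,N\to\infty$. Put

$$\chi=G-\Pi_NG_*,\qquad d=f_*-f,\qquad p=d-\tilde\chi .$$

Then $p-\Lambda\Gamma\to0$ uniformly, and $p\to0$ in $L^2$.

Subtracting the two core conditions, tested with $\chi$, gives $\int_kd(d-p)/ff_*=0$. We have $d(d-p)\ge d^2/2$ where $|d|\ge2|p|$, and $d(d-p)\ge(d^2-p^2)/2$ everywhere. Hence

$$\int_k\frac{d^2}{ff_*}\le\int_{k:\,|d|<2|p|}\frac{p^2}{ff_*}. \tag{B1}$$

The function $1-f-\Lambda\Gamma$ is the transform of a core function of bounded norm, so its second derivatives are bounded. Using $f(0)\ge0$, we obtain

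$$f(k)\ge\Lambda(1-e^{-s_0k^2})-Ck^2\ge c\min(s_0k^2,1)$$

for $k$ below a small fixed $k_1$. For $k\ge k_1$, $p\to0$ uniformly, so $f>f_*-2|p|\ge c$ on the domain of the right side of (B1). That side is therefore $O(\|p\|_2^2+s_0^{-3/2})$, which tends to zero.

It follows that $d\to0$ in $L^2$. Hence $\chi\to0$ in $L^2$ and $\tilde\chi(0)\to0$. But then $f(0)\to f_*(0)-\Lambda=-1$, a contradiction. This proves the claim.

Fix such an $s_0$ and put $y_c=\Lambda/\mu_0$. For $y\ge y_c$ we have $yu-\Lambda P\in\mathcal K$. Theorem 1 then gives $f(0)=0$ for $T=yu$ at $\rho_{\max}$. At a lower density, the same $G$ together with $n+\rho_{\max}-\rho$ is a state, and it has the same functional (4). $\square$

## References

[1] A. Parola, L. Reatto, Adv. Phys. **44** (1995) 211.

[2] A. Reiner, G. Kahl, *Implementation of the Hierarchical Reference Theory for simple one-component fluids*, arXiv:cond-mat/0112035.

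[3] A. Meroni, A. Parola, L. Reatto, Phys. Rev. A **42** (1990) 6104.

[4] A. Reiner, *Infinite compressibility states in the Hierarchical Reference Theory of fluids*, I and II, arXiv:cond-mat/0308467 and cond-mat/0308468.

[5] A. Parola, D. Pini, L. Reatto, Phys. Rev. Lett. **100** (2008) 165704; *The smooth cut-off Hierarchical Reference Theory of fluids*, arXiv:0901.2064.

[6] A. Parola, L. Reatto, *Recent developments of the Hierarchical Reference Theory of Fluids and its relation to the Renormalization Group*, arXiv:1202.1981.

[7] D. Pini, G. Stell, N. B. Wilding, Mol. Phys. **95** (1998) 483.

[8] E. Schöll-Paschinger, A. L. Benavides, R. Castañeda-Priego, J. Chem. Phys. **123** (2005) 234513.

[9] T. H. Berlin, M. Kac, Phys. Rev. **86** (1952) 821.

[10] S. Karlin, W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics*, Interscience, New York, 1966.

[11] M. S. Wertheim, Phys. Rev. Lett. **10** (1963) 321.

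[12] G. J. Minty, Duke Math. J. **29** (1962) 341. For related energy arguments in elliptic–parabolic equations, see H. W. Alt, S. Luckhaus, Math. Z. **183** (1983) 311.

[13] H. C. Andersen, D. Chandler, J. Chem. Phys. **57** (1972) 1918.

[14] G. Pastore, O. Akinlade, F. Matthews, Z. Badirkhan, Phys. Rev. E **57** (1998) 460.
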